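\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Conservation and Breakdown of Persistent Current Parity\\ under Charge Transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether moving electrons into a quantum dot embedded in a one-dimensional ring can reverse the persistent current. If the dot has a single level, or if it has any number of levels and the sample is mirror symmetric, it cannot. The sign of the current of each spin class is then fixed by the population of that class, for arbitrary flux, tunnel coupling, charging energy and temperature. In contrast, if a half-turn exchanges the dot with the rest of the ring, the charging energy alone can produce a triplet ground state, and a gate reverses the current although the number of electrons is even. For the first two kinds of sample we also obtain an exact bound on the flux-induced capacitance.
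\end{abstract}

\maketitle

The direction of the persistent current in a narrow ring \cite{BIL} records whether the ring holds an even or an odd number of electrons of each spin. B\"uttiker and Stafford \cite{BS} found that this record survives when part of the ring is a quantum dot whose charge is varied by a gate. Their calculation kept one level of the dot and one of the ring, as is appropriate for weak tunneling near a resonance. They supported it by diagonalizing a six-site sample, and they expected the effect to be general. Here we prove it without approximation for two large classes of samples, and we show that it fails for a third class within the same model.

Let $\phi=2\pi\Phi/\Phi_0$, where $\Phi$ is the flux and $\Phi_0=hc/e$. Let $N_\sigma$ be the number of electrons of spin $\sigma$ in the whole sample, and $I_\sigma$ their current. By the \emph{parity rule} we mean
\begin{equation}
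\operatorname{sgn} I_\sigma=s_\sigma\operatorname{sgn}(\sin\phi),\qquad s_\sigma=(-1)^{N_\sigma},
\label{rule}
\end{equation}
for all $\phi$ with $\sin\phi\neq0$. An odd class is then diamagnetic and an even class paramagnetic, whatever the charge on the dot. We find that Eq.~(\ref{rule}) is exact for a single-level dot in an arbitrary ring, and for an arbitrary multilevel dot in a mirror-symmetric ring. However, an arbitrarily small departure from mirror symmetry can destroy it, already for a dot with three levels.

Earlier exact results concern the position of extrema. Leggett \cite{Leggett} and Loss \cite{Loss} established the parity effect for spinless electrons. Nakano \cite{Nakano} and Waintal \emph{et al.} \cite{Waintal} showed that with spin the absolute minimum of the energy lies at $\phi=0$ if both $N_\sigma$ are odd, and at $\phi=\pi$ if both are even. These theorems leave the sign of the current at a given intermediate flux undetermined. Indeed, additional minima occur for on-site or nearest-neighbor interactions \cite{Waintal,Kotlyar}. For an embedded Kondo impurity, Affleck and Simon \cite{AS} found the noninteracting sign at every flux in the limits of a very large and a very small screening cloud. The crossover has been studied by approximate and numerical methods \cite{Aligia}, but we know of no proof of the sign there.

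We use the tight-binding model of Ref.~\cite{BS} on a ring of $L\ge3$ sites,
\begin{equation}
H=\sum_{xx'\sigma}h_{xx'}(\phi_\sigma)\,c^\dagger_{x\sigma}c_{x'\sigma}+f(Q_\uparrow,Q_\downarrow).
\label{H}
\end{equation}
The Hermitian matrix $h$ has site energies $\epsilon_x$ and nearest-neighbor elements $-w_xe^{i\theta_x}$, with $w_x>0$ and $\sum_x\theta_x=\phi$. The dot is a set of consecutive sites, with projector $\chi$, and it contains $Q_\sigma$ electrons of spin $\sigma$. We call the remaining sites the \emph{arm}. The two bonds that join dot and arm have amplitudes $t_L$ and $t_R$. For capacitive charging by a gate voltage $V$,
\begin{equation}
f=E_C(Q-q)^2-C_eV^2/2,
\label{f}
\end{equation}
where $Q=Q_\uparrow+Q_\downarrow$, $E_C=e^2/2C$ and $q=-C_eV/e$. Here $C_e$ is the external capacitance, $C_i$ the capacitance between dot and arm, and $C=C_e+C_i$.

Let $Z$ be the partition function at fixed $N_\uparrow$ and $N_\downarrow$, and let $F=-T\ln Z$. At $T=0$, $F$ is the lowest energy $E_0$. The currents are $I_\sigma=-(e/\hbar)\,\partial F/\partial\phi_\sigma$, evaluated at $\phi_\uparrow=\phi_\downarrow=\phi$, and $I=I_\uparrow+I_\downarrow$. We use two methods. A nonunitary change of basis proves the rule, and Lieb's spin reflection positivity \cite{Lieb} produces the exceptions.

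Our first result concerns samples in which either

(A) the dot is a single site, or

(B) a reflection of the ring maps the dot onto itself and preserves the $\epsilon_x$ and $w_x$.

\noindent\emph{For such samples, any real function $f$, and $0<N_\sigma<L$, the partition function has the form}
\begin{equation}
Z=\sum_{i,j\ge0}Z_{ij}\,y_\uparrow^{\,i}y_\downarrow^{\,j},\qquad y_\sigma=\frac{1-s_\sigma\cos\phi_\sigma}{2},
\label{series}
\end{equation}
\emph{with flux-independent $Z_{ij}\ge0$, and the rule (\ref{rule}) holds at every $T\ge0$.}

To see what is needed, consider one spin class and drop its index. Suppose that for $\sin\phi\ne0$ there is an invertible matrix $g$, commuting with $\chi$, such that $k=g^{-1}hg$ is real and, in a suitable ordering of the sites,
\begin{equation}
\begin{gathered}
k_{x+1,x}<0,\qquad k_{x,x+1}\le0\qquad(x<L),\\
k_{1L}=s\gamma\,(y-y_0),\qquad\gamma>0.
\end{gathered}
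\label{oneway}
\end{equation}
Here $y_0$ is a constant, all other off-diagonal elements vanish, and only $k_{1L}$ depends on the flux. This is an open chain closed by a one-way bond, a kind of bond familiar from non-Hermitian localization theory \cite{FZ}.

Applying $g$ to every electron of the class leaves $Q_\sigma$ unchanged. Hence $H$ is similar to the operator $\tilde H$ obtained by replacing $h$ with $k$ for both classes. In the occupation basis a hop along the chain carries no fermion sign. The closing hop passes the other $N_\sigma-1$ electrons of its class and carries the sign $-s_\sigma$. Therefore
\begin{equation}
\tilde H=\tilde H_0-\sum_\sigma\gamma_\sigma(y_\sigma-y_0)B_\sigma ,
\label{Ht}
\end{equation}
where $B_\sigma$ has nonnegative elements and $\tilde H_0$ has nonpositive off-diagonal elements. All elements of $e^{-\tau\tilde H_0}$ are then nonnegative for $\tau\ge0$. The Dyson series thus expresses $Z$ as an entire power series in $y_\sigma-y_0$ with nonnegative coefficients.

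If both $y_\sigma$ exceed $y_0$, every forward hop is present, and any configuration can be reached from any other. Some closed path then uses $B_\sigma$, so $\partial Z/\partial y_\sigma>0$. At $T=0$ the Perron--Frobenius theorem gives a nondegenerate lowest eigenvalue, with strictly positive left and right eigenvectors $\Psi_l$ and $\Psi_r$. Consequently
\[
\frac{\partial E_0}{\partial y_\sigma}=-\gamma_\sigma\frac{\langle\Psi_l|B_\sigma|\Psi_r\rangle}{\langle\Psi_l|\Psi_r\rangle}<0 .
\]
At every temperature we obtain
\begin{equation}
I_\sigma=s_\sigma\frac{e}{2\hbar}\left(-\frac{\partial F}{\partial y_\sigma}\right)\sin\phi ,
\label{current}
\end{equation}
with a strictly positive bracket. It remains to construct $g$.

For a sample of type (B), fold the ring along its mirror axis. The sites off the axis form pairs $(m,1),(m,2)$ with $m=1,\dots,M$. Choose the gauge in which the phase $\phi$ sits at the end $m=M$. Apart from the two ends, $h$ acts as the identity on the second index. Define
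\[
u_\phi=(1,e^{i\phi})^T,\qquad S_\phi=u_\phi u_\phi^\dagger-1 .
\]
If the axis cuts two bonds, of amplitudes $w$ and $w'$, these contribute $-wS_0$ at $m=1$ and $-w'S_\phi$ at $m=M$.

Now make the same change of basis in every pair. Take as first basis vector $u_0$, for which $S_0u_0=u_0$. Take as second the eigenvector of $S_\phi$ with eigenvalue $-s$. For $\sin\phi\neq0$ the latter is not an eigenvector of $S_0$, and it can be normalized so that
\begin{equation}
S_0\to\begin{pmatrix}1&1\\0&-1\end{pmatrix},\qquad
S_\phi\to\begin{pmatrix}s&0\\-4sy&-s\end{pmatrix}.
\label{tri}
\end{equation}
The diagonal elements follow from $\operatorname{tr}S_\phi=0$, and the lower left element from $\operatorname{tr}S_0S_\phi=2\cos\phi$. The rest of $h$ is unchanged. So is $\chi$, because each pair lies wholly inside or wholly outside the dot. In the order
\[
(M,2),\dots,(1,2),(1,1),\dots,(M,1)
\]
we have Eq.~(\ref{oneway}), with $y_0=0$ and $\gamma=4w'$.

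If the axis passes through a site at the flux end, that site couples to the adjacent pair through the column $-w'u_\phi$ and the row $-w'u_\phi^\dagger$. The same holds at the other end with $w$ and $u_0$. By rescaling the axis site we may use any factorization of the rank-one matrix $u_\phi u_\phi^\dagger=1+S_\phi$. In the basis (\ref{tri}) we take
\begin{align*}
1+S_0&=(1,0)^T(2,1),\\
1+S_\phi&=(0,1)^T(4y,2)&&(s=-1),\\
1+S_\phi&=(2,-4y)^T(1,0)&&(s=+1).
\end{align*}
An axis site at the end $m=1$ is placed between $(1,2)$ and $(1,1)$. One at the end $m=M$ is placed first if $s=-1$ and last if $s=+1$. This again gives Eq.~(\ref{oneway}), and completes the proof for type (B). The proof also allows $f$ to be any real function of the occupations of the individual pairs and axis sites.

For a sample of type (A), number the sites of the arm $1,\dots,M$ with $M=L-1$. Let $h_a$ be the Hamiltonian of the isolated arm and $p(E)=\det(E-h_a)$. The dot couples to the vector $v_\phi=t_L|1\rangle+t_Re^{i\phi}|M\rangle$. Its self-energy $\Sigma_\phi(E)=v_\phi^\dagger(E-h_a)^{-1}v_\phi$ obeys
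\begin{equation}
\Sigma_\phi-\Sigma_{\phi_0}=2t_Lt_R(\cos\phi-\cos\phi_0)\frac{(-1)^{M-1}\prod_{x=1}^{M-1}w_x}{p(E)} ,
\label{sigma}
\end{equation}
by Cramer's rule for the corner element of the resolvent. The levels of $h_a$ are simple, and its real eigenvectors do not vanish at either end. For $\sin\phi\ne0$ every level therefore couples to the dot.

Fix $0<y_0<1$ and a corresponding flux $\phi_0$. Tridiagonalizing $h_a$, starting from $v_{\phi_0}$, turns the sample at flux $\phi_0$ into an open chain. The dot is its first site, and its hopping elements $-b_0,\dots,-b_{M-1}$ are negative. This is Wilson's chain \cite{Wilson}, which Kaul \emph{et al.} \cite{Kaul} used to determine the ground-state spin of an impurity in a finite reservoir.

The additional step here is to attach a one-way hop $k_{1L}$ from the far end of this chain to the dot. It changes the self-energy by
\[
-k_{1L}\,(-1)^{M-1}\,b_0b_1\cdots b_{M-1}/p(E).
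\]
Since $\cos\phi-\cos\phi_0=-2s(y-y_0)$, this equals Eq.~(\ref{sigma}) when $k_{1L}$ has the form (\ref{oneway}) with
\[
\gamma=4t_Lt_R\,\frac{w_1\cdots w_{M-1}}{b_0\cdots b_{M-1}} .
\]
Now write both $h(\phi)$ and $k$ in the eigenbasis of the arm. For each level, the product of the amplitudes to and from the dot is the residue of the self-energy. It is thus the same nonzero number in both matrices, and a rescaling of the eigenvectors maps one matrix onto the other. This defines $g$, which acts on the arm alone.

Choosing $y_0$ below both $y_\sigma$ proves the rule. Moreover, all derivatives of the entire function $Z(y_\uparrow,y_\downarrow)$ are nonnegative at $(y_0,y_0)$. The limit $y_0\to0$ gives Eq.~(\ref{series}) and completes the proof for type (A).

We now draw some consequences for the interaction (\ref{f}). If $N=N_\uparrow+N_\downarrow$ is even, every spin multiplet has a member with $N_\uparrow=N_\downarrow$. The ground-state current therefore has the sign of $(-1)^{N/2}\sin\phi$ at every gate voltage, on resonance and off. For type (A) this settles the sign throughout the Kondo crossover, with arbitrary disorder and unequal contacts. If $N$ is odd, the two classes always carry opposite currents.

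The construction also shows why a side-branch dot behaves differently \cite{BS}. There it can be applied to the site of the ring to which the dot is attached. The closing hop then passes only the electrons that are in the ring, so its fermion sign changes with every transfer of an electron of the same spin.

The same expansion constrains the electrochemical capacitance $C_\mu=-\partial^2F/\partial V^2$ and the flux-induced capacitance $C_\Phi=-\partial^2F/\partial V\partial\Phi$ \cite{Bu94,BS}. Let $N_\uparrow=N_\downarrow$, and put $C_0=C_eC_i/C$ and $G=-F-C_0V^2/2$. Once the $C_0$ term is removed, $V$ enters $H$ only through $e(C_e/C)VQ$. The path expansion of Eq.~(\ref{Ht}) then writes $e^{G/T}$ as a positive superposition of terms $e^{aV}(y-y_0)^j$ with real $a$.

By H\"older's inequality, $G$ is jointly convex in $V$ and $\ln(y-y_0)$. Letting $y_0\to0$, and $T\to0$ if desired, we find that it is jointly convex in $V$ and $\eta=\ln y$. Hence $G_{V\eta}^2\le G_{VV}G_{\eta\eta}$. With primes denoting $d/d\phi$ we have $\eta''/\eta'=-s/\sin\phi$, so that $\eta'^2G_{\eta\eta}=G''+sG'/\sin\phi$. Since $I=(e/\hbar)G'$, this gives
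\begin{equation}
C_\Phi^2\le\frac{e}{\hbar c^2}\,(C_\mu-C_0)\left(\frac{\partial I}{\partial\phi}+\left|\frac{I}{\sin\phi}\right|\right),
\label{bound}
\end{equation}
and both factors on the right are nonnegative. The charge that a flux can transfer is thus limited by the charge response to the gate and by the shape of the current--flux relation.

We turn to samples for which the rule fails. Let $L=2\ell$, let the dot consist of sites $1,\dots,\ell$, and suppose that $\epsilon_{x+\ell}=\epsilon_x$ and $w_{x+\ell}=w_x$. A half-turn then exchanges dot and arm, and $t_L=t_R=t$. Let $\lambda_m$ and $\psi_m$ be the levels and real eigenvectors of the isolated dot. We assume that

(i) the differences $\lambda_m-\lambda_{m'}$ with $m\ne m'$ are all distinct, and

(ii) the ratios $\rho_m=\psi_m(\ell)/\psi_m(1)$ take at least three values.

\noindent A mirror-symmetric dot has $\rho_m=\pm1$ and is excluded. For $\ell\ge3$ the conditions are generic. Indeed, the $\lambda_m$ and the normalized weights $\psi_m(1)^2$ of a chain can be prescribed freely, while $\psi_m(1)\psi_m(\ell)$ is proportional to $1/\prod_{m'\ne m}(\lambda_m-\lambda_{m'})$.

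Our second result is the following. \emph{Let $N=2n$, with $n$ odd and $n<\ell$, and let $E_C$ and $t$ have any positive values. At $q=n$ and $\phi=\pi$ the ground state is a triplet. For $q=n$ and all $\phi$ in some interval just below $\pi$, the ground-state current has the sign opposite to Eq.~(\ref{rule}). At any such flux it changes sign at least twice as the gate transfers the electrons from the arm to the dot.}

At $\phi=\pi$ we can take $h$ real. In blocks referring to dot and arm,
\begin{equation}
h=\begin{pmatrix}h_d&A\\-A&h_d\end{pmatrix},\qquad
r=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where $A=t(|1\rangle\langle\ell|-|\ell\rangle\langle1|)$. The half-turn $r$ commutes with $h$ and exchanges $\chi$ with $1-\chi$. Because of the flux, $r^2=-1$.

On the space of $n$ electrons of one spin, let $K$ be the second-quantized $h$, let $X=Q_\sigma-n/2$, and let $R$ be the action of $r$ on all $n$ electrons. These matrices are real. Since $n$ is odd,
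\begin{equation}
RK=KR,\qquad RX=-XR,\qquad R^T=R^{-1}=-R .
\label{R}
\end{equation}

We first show that $K$ and $X$ have no common invariant subspace other than zero and the whole space. Such a subspace is invariant under the second-quantized form of the complex Lie algebra generated by $h$ and $\chi$. From $[\chi,h]$ and $[\chi,[\chi,h]]$ we see that this algebra contains each off-diagonal block of $h$ separately. It therefore contains the block-diagonal part as well. In the eigenbasis of $h_d$,
\[
A_{mm'}=t\,\psi_m(1)\psi_{m'}(1)(\rho_{m'}-\rho_m).
\]
Commutation with the block-diagonal part multiplies this element by $\lambda_m-\lambda_{m'}$. By (i), a polynomial in that operation isolates each nonzero element.

The algebra thus contains the matrix units, in both directions, between dot level $m$ and arm level $m'$ whenever $\rho_m\neq\rho_{m'}$. By (ii) these links connect all $2\ell$ levels: three indices with different $\rho$ give a hexagon, and every other level is linked to it. Such matrix units generate all traceless matrices. These act irreducibly on antisymmetric tensors of rank $n$, which proves the claim.

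Now write a state with $N_\uparrow=N_\downarrow=n$ as a matrix $\Psi$, with rows labeled by up-spin and columns by down-spin configurations. At $q=n$, up to a constant, $H$ maps $\Psi$ to $\bar K\Psi+\Psi\bar K+2E_CX\Psi X$, where $\bar K=K+E_CX^2$. Put $\Psi=WR$, which amounts to rotating the down-spin electrons only. By Eq.~(\ref{R}), $H$ acts on $W$ as
\begin{equation}
W\mapsto\bar KW+W\bar K-2E_C\,XWX .
\label{attr}
\end{equation}
The repulsion has become an attraction, and Lieb's argument \cite{Lieb} applies. We give it for completeness.

The ground states of Eq.~(\ref{attr}) are spanned by Hermitian matrices. A normalized Hermitian $W$ with eigenvalues $a_i$ has the energy
\[
2\operatorname{tr}(\bar KW^2)-2E_C\sum_{ij}a_ia_j|X_{ij}|^2 ,
\]
with $X$ written in the eigenbasis of $W$. Replacing $W$ by $|W|$ cannot raise this. The positive and negative parts of a Hermitian ground state are therefore ground states themselves, unless they vanish.

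Let $P\ge0$ be a ground state and let $Pv=0$. The expectation value of the eigenvalue equation in $v$ gives $PXv=0$. Applying the equation to $v$ then gives $P\bar Kv=0$. The kernel of $P$ is thus invariant under $X$ and $K$, so it is zero. It follows that every Hermitian ground state is definite and has nonzero trace. The ground state is therefore unique, and we can take $W>0$.

The matrices $W^T$ and $RWR^{-1}$ are also positive ground states of the same norm, so both equal $W$. Hence
\begin{equation}
\Psi^T=R^TW=-WR=-\Psi .
\end{equation}
A spin rotation by $\pi$ about an axis perpendicular to $z$ maps $\Psi$ to $\Psi^T$, and it multiplies a state with spin $S$ and $S_z=0$ by $(-1)^S$. So $S$ is odd. By uniqueness, $S$ does not change as $E_C\to0$. In that limit at most two electrons are unpaired, since no level of a ring is more than doubly degenerate. Thus $S=1$.

For $\phi$ near $\pi$ the ground state remains a nondegenerate triplet. Then $E_0(\phi)$ is analytic and equals the lowest energy in the sector $(N_\uparrow,N_\downarrow)=(n+1,n-1)$, where both populations are even. We apply to this sector the argument of Refs.~\cite{Nakano,Waintal}. With the flux on the bond $(L,1)$, all off-diagonal elements of $H$ are nonpositive at $\phi=\pi$. At other fluxes they differ only by phases $e^{\pm i(\phi-\pi)}$. Taking the modulus of the wave function gives $E_0(\phi)\ge E_0(\pi)$.

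Equality would require the phases to cancel along every closed sequence of hops. They do not cancel when each up-spin electron advances to the position of the next, since that bond is then crossed once. So $E_0$ has a strict local minimum at $\pi$, and $I>0$ just below $\pi$. Equation~(\ref{rule}) predicts $I<0$.

Next let $q\to-\infty$, so that each electron on the dot costs a large energy $\Lambda=2E_C|q|$. Eliminating the states with $Q>0$ gives an effective Hamiltonian for the arm as a convergent series in $1/\Lambda$. The term of order $\Lambda^{-j}$ contains at most $j+1$ hops. A flux-dependent term must carry charge across all $\ell+1$ bonds in or adjoining the dot. The first such term therefore has $j=\ell$ and describes one electron crossing the dot. The ground state of the isolated arm is nondegenerate, so $E_0$ is analytic in $1/\Lambda$ and $\phi$, and
\begin{equation}
I=-\frac{4e}{\hbar}\,\frac{t_Lt_R\,w_1\cdots w_{\ell-1}}{\Lambda^{\ell}}\,\kappa\sin\phi+O(\Lambda^{-\ell-1}).
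\label{empty}
\end{equation}
Here $\kappa=\langle c^\dagger_{\ell+1,\sigma}c_{L\sigma}\rangle$ is evaluated in the isolated arm. All amplitudes of that open chain are positive, the operator passes $n-1$ electrons, and the arm is neither empty nor full. Hence $\kappa$ is nonzero and has the sign $(-1)^{n-1}$, in agreement with Eq.~(\ref{rule}).

The half-turn shows that the current is invariant under $q\to N-q$. The rule therefore holds again when all electrons are on the dot. It holds at both ends of the gate sweep and fails in the middle, which proves the second result.

The simplest example has $\ell=3$ and $N=2$. Give the dot and the arm the hopping $w$ and the site energies $(\delta,0,0)$, in the same cyclic order. Then
\[
\lambda^3-\delta\lambda^2-2w^2\lambda+\delta w^2=0,\qquad 1/\rho=\lambda^2/w^2-1 .
\]
For $\delta\ne0$ no two distinct roots are opposite, so (ii) holds. The roots are equally spaced only if $\delta/3$ is one of them, which requires $\delta=0$ or $\delta^2=9w^2/2$. The rule therefore fails for every $0<|\delta|<2w$, although it is exact at $\delta=0$, where the sample is of type (B).

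Reference~\cite{BS} defines parity by the response to a small flux, and the violation can be moved there. Replace one bond of the arm, of amplitude $w$, by an extra site of energy $-\Delta$. Join it to the two ends of the old bond with elements $-\sqrt{w\Delta}$, lower the energies of those two sites by $w$, and add two electrons.

As $\Delta\to\infty$, one eigenvector of $h$ localizes on the extra site and is doubly occupied in all low-lying states. On the remaining states $h$ tends to the original matrix with the sign of that bond reversed, which is a shift of $\phi$ by $\pi$. The interaction is bounded and also converges, so the low-lying spectrum converges in every spin sector.

For large $\Delta$ and $q=n$, the ground state of these $2n+2$ electrons at $\phi=0$ is therefore a triplet. The sector $(n+2,n)$ has two odd populations, so the argument above gives a strict local minimum at $\phi=0$. The sample is diamagnetic, although its electron number is a multiple of four. With the dot empty, Eq.~(\ref{empty}) applies with $n+1$ electrons of each spin in the longer arm, and the sample is paramagnetic. Charge transfer thus changes the parity of the ground state.

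In summary, conservation of parity under charge transfer is exact for a single-level dot and for mirror-symmetric samples, but it is not a general property of the capacitive model. Our statements at $T>0$ refer to fixed spin populations, and we have not classified multilevel samples that have neither symmetry. In particular, the two-site dot with unequal contacts computed in Ref.~\cite{BS} is covered by neither result. For the samples treated here, a reversal of the ground-state current at even $N$ can occur only when mirror symmetry is broken, and it could be detected by integrating $C_\Phi$ over the gate voltage.

\end{document}
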